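\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Refob}[3]{#1\colon #2\to #3}
\newcommand{\Active}{\mathtt{Active}}
\newcommand{\Created}{\mathtt{Created}}
\newcommand{\Released}{\mathtt{Released}}
\newcommand{\CreatedUsing}{\mathtt{CreatedUsing}}
\newcommand{\Chain}{\mathtt{Chain}}
\newcommand{\Relevant}{\mathtt{Relevant}}
\newcommand{\Unreleased}{\mathtt{Unreleased}}
\newcommand{\sent}{\mathtt{sent}}
\newcommand{\recv}{\mathtt{recv}}
\newcommand{\AppMsg}{\mathtt{app}}
\newcommand{\InfoMsg}{\mathtt{info}}
\newcommand{\ReleaseMsg}{\mathtt{release}}

\title{A Short Correctness Proof for Decentralized\\ Actor Termination Detection}
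\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An actor can be garbage collected once it is idle and no message can ever reach
it. The \emph{deferred reference listing} (DRL) algorithm of Plyukhin and Agha
recognizes such actors from local snapshots taken at unrelated times, in an open
system whose messages may be reordered. Its published correctness proof carries a
global invariant, the Chain Lemma, through the transition rules, and then carries
two more invariants through the rules a second time. We give a direct proof for
the same protocol and the same test. Call a reference \emph{covered} if its target
had released it before taking a snapshot, or if the snapshots exhibit a chain to
it. One application of the pigeonhole principle shows that copies of a covered
reference are covered, and safety follows by descending the tree of copies. No
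Chain Lemma is needed, and the order of the snapshots is never examined. We also
prove liveness, and obtain the equivalence of the two published versions of the
test as a corollary.
\end{abstract}

\section{Introduction}

In the actor model~\cite{Agha86,AMST97}, a program is a changing population of
processes that share no state and interact through asynchronous messages. Actors
create other actors and pass references to one another, so a long-running system
accumulates actors that will never have work again. These \emph{terminated} actors
are hard to recognize without stopping the system, because the message or
reference that would revive an actor may be anywhere in the network.

Plyukhin and Agha~\cite{PA20,PA22} solved this problem with \emph{deferred
reference listing} (DRL). Each actor keeps a few records about references and
counts the messages that travel along them. An idle actor may, whenever it likes,
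publish a \emph{snapshot} of these records. A set of snapshots is \emph{finalized}
if it passes a test that looks only at their contents. The main theorem about DRL
says that the actors of a finalized set have terminated (\emph{safety}) and that,
under fairness assumptions, each terminated actor comes to lie in a finalized set
(\emph{liveness}).

Safety is the difficult half, since the snapshots are not assumed to describe any
one global state. Beyond some elementary lemmas about the rules, the proof
in~\cite[Sections 5 and 6]{PA22} has three ingredients:
\begin{enumerate}
\item (\emph{A global invariant}) The Chain Lemma describes how the records about
  an actor are spread over actors and messages in every reachable configuration.
  It is proved by an induction with seven cases.
\item (\emph{A second pass over the rules}) Two more invariants are proved by an
  induction with six cases. One case contains two further lemmas, which turn
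  chains in a configuration into chains in the snapshots.
\item (\emph{Comparison of snapshot times}) Each of these two lemmas argues
  separately according to whether the owner or the target of a reference took its
  snapshot first.
\end{enumerate}

We prove the same theorem without any of the three. The references to an actor $B$
form a forest, in which the parent of a reference is the one it was copied from.
Chains must be repaired as references are released, but this forest belongs to the
history of the execution and only grows. We therefore keep released references in
the argument. We show that the property ``released before $B$'s snapshot, or
checked by the test'' passes from parent to child. In either alternative somebody
has compared the two message counts of the parent: $B$ in the first, and the test
in the second. So any notice of the child that was sent has reached $B$, and any
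notice that was not sent is still visible in a snapshot.

Section~\ref{sec:prelim} recalls the setting and Section~\ref{sec:related}
discusses earlier work. Section~\ref{sec:model} specifies the protocol and the
test. The proof of safety consists of the \emph{Inheritance Lemma} in
Section~\ref{sec:inherit} and a short induction (Theorem~\ref{thm:main}) in
Section~\ref{sec:detect}, where we also prove liveness
(Theorem~\ref{thm:liveness}). Section~\ref{sec:conclusion} concludes. Everything
is derived from the transition rules, and no result from the literature is
assumed.

\section{Preliminaries}\label{sec:prelim}

At any moment an actor is \emph{busy} or \emph{idle}. Only busy actors send
messages or create anything, and an idle actor stays idle until it consumes an
application message. Messages may be delayed and reordered arbitrarily. The system
is open: besides its own \emph{internal} actors there are \emph{external} ones,
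which take no snapshots. An internal actor whose address has left the system is a
\emph{receptionist}, and may be sent a message from outside at any later time.

The natural way to check that a channel is empty is to compare the number of
messages sent with the number received. As explained in~\cite{PA22}, this can
mislead in two ways when the numbers are read at different times. First, a message
sent after the sender's snapshot may overtake an older one and be counted in its
place. Second, DRL erases the counters of discarded references, so a count of zero
may mean either ``not yet used'' or ``already forgotten''. In our proof the
induction hypothesis excludes the first problem. The second does not arise,
because we consult the snapshot counts of a reference only if it had not been
released when its target took a snapshot.

\section{Related Work}\label{sec:related}

\paragraph*{Deferred Reference Listing}
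The protocol, the test and the theorems proved here are due to Plyukhin and
Agha~\cite{PA20,PA22}. Our point of comparison is the journal version~\cite{PA22},
whose proof is the simplest earlier one we know. We keep its two-part formulation
of safety and its outer induction on time. Two of our local steps also have
counterparts there: our counting step corresponds to its lemma on message counts,
and Lemma~\ref{lem:release} is the observation behind the \textsc{Release} case of
its Chain Lemma. Our contribution is the notion of a covered reference and the
induction along ancestry, which make the remaining machinery unnecessary.

\paragraph*{Message Counting}
Chandy and Lamport~\cite{CL85} detect stable properties by coordinating local
snapshots. Lai and Yang~\cite{LY87} observed that uncoordinated snapshots suffice
for some properties, termination among them. Mattern~\cite{Mattern87} developed
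counting methods for channels that reorder messages. The idea that matching counts
can be trusted as long as no process has been reactivated after its snapshot comes
from this literature, and we claim no novelty for it. The added difficulty in DRL
is that the set of channels must itself be inferred from the snapshots.

\paragraph*{Trees of References}
Organizing the copies of a reference into a \emph{diffusion tree} is the basis of
Piquer's indirect reference counting~\cite{Piquer91}; see also~\cite{Dickman00}.
There the tree is a data structure maintained at run time. Our forest is the same
idea used only in the proof, so it can retain references that all actors have
forgotten. Moreau, Dickman and Jones~\cite{MDJ05} verify Birrell's reference
listing algorithm with state invariants in order to avoid temporal reasoning. For
DRL we find that reasoning about histories is shorter.

\paragraph*{Later Collectors}
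Plyukhin's dissertation~\cite{Plyukhin24} continues this line of work with a
reference listing collector, PRL, and a fault-recovering collector, CRGC; for the
latter see also~\cite{PAM25}. We are not aware of a simpler proof of the DRL
theorem in these works, although we have not compared their proofs with ours in
detail.

\section{The Semantic Model}\label{sec:model}

This section restates the system-level model of~\cite[Section 4]{PA22} with all of
its rules. We write message counts as counters rather than as facts, and otherwise
keep the original names.

\subsection{Overview}

A \emph{reference object}, or \emph{refob}, $\Refob x A B$ has a unique token $x$,
an \emph{owner} $A$ and a \emph{target} $B$. We call it a refob \emph{to} $B$.
Only the owner may use it. Tokens and addresses are never reused.

Each internal actor has a \emph{knowledge set}. The entries concerning
$\Refob x A B$ are divided as follows:
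\begin{itemize}
\item $A$ may hold the facts $\Active(x)$ and $\CreatedUsing(x,z)$, and a counter
  $\sent(x)$;
\item $B$ may hold the facts $\Created(x)$ and $\Released(x)$, and a counter
  $\recv(x)$.
\end{itemize}
An absent counter has value $0$. A message is an application message
$\AppMsg(x,R)$, carrying a finite set $R$ of refobs, or a control message
$\InfoMsg(x,z)$ or $\ReleaseMsg(x,n)$. In all three cases it is said to be sent
\emph{along} $x$.

A \emph{configuration} records the finitely many internal actors with their
statuses and knowledge sets, the undelivered messages, the receptionists and the
external addresses. The initial configuration $\kappa_0$ has no messages and no
receptionists. It has one external actor $E$ and one busy internal actor $A$,
which holds $\Active(\Refob x A E)$, $\Active(\Refob y A A)$ and $\Created(y)$.

An \emph{execution} is a finite or infinite sequence
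$\kappa_0\to\kappa_1\to\cdots$ of applications of the rules below. The
\emph{event at time $t$} is the step from $\kappa_{t-1}$ to $\kappa_t$, a property
\emph{holds at $t$} if it holds in $\kappa_t$, and ``by $t$'' means ``at some time
$\le t$''. Messages produced by different events are regarded as distinct.

\subsection{Standard Actor Operations}

\begin{description}
\item[\normalfont\textsc{Spawn}.] A busy actor $A$ creates a busy actor $B$ and
  refobs $\Refob x A B$ and $\Refob y B B$. It adds $\Active(x)$, and $B$ starts
  with $\Created(x)$, $\Created(y)$ and $\Active(y)$.
\item[\normalfont\textsc{Send}.] A busy actor $A$ holding $\Active(\Refob x A B)$
  and $\Active(\Refob{y_i}{A}{C_i})$ for $1\le i\le k$, where $k\ge0$, creates
  refobs $\Refob{z_i}{B}{C_i}$. It adds each $\CreatedUsing(y_i,z_i)$, increments
  $\sent(x)$, and sends $\AppMsg(x,\{z_1,\dots,z_k\})$ to $B$.
\item[\normalfont\textsc{Receive}.] An idle actor consumes a message
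  $\AppMsg(x,R)$ addressed to it, increments $\recv(x)$, adds $\Active(z)$ for
  each $z\in R$, and becomes busy.
\item[\normalfont\textsc{Idle}.] A busy actor becomes idle.
\end{description}

\subsection{Release Protocol}

In these rules $x$ is a refob $\Refob x A B$, and no actor changes its status.
\begin{description}
\item[\normalfont\textsc{SendInfo}.] If $A$ is busy and holds
  $\CreatedUsing(x,z)$, it may delete this fact, increment $\sent(x)$, and send
  $\InfoMsg(x,z)$ to $B$.
\item[\normalfont\textsc{Info}.] If $B$ is idle, it may consume $\InfoMsg(x,z)$,
  increment $\recv(x)$, and add $\Created(z)$.
\item[\normalfont\textsc{SendRelease}.] If $A$ is busy and holds $\Active(x)$ but
  no fact $\CreatedUsing(x,\cdot)$, it may send $\ReleaseMsg(x,n)$ to $B$, where
  $n=\sent(x)$, and delete $\Active(x)$ and $\sent(x)$.
\item[\normalfont\textsc{Release}.] If $B$ is idle and $\recv(x)=n$, it may
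  consume $\ReleaseMsg(x,n)$ and add $\Released(x)$.
\item[\normalfont\textsc{Compaction}.] If $B$ is idle and holds both $\Created(x)$
  and $\Released(x)$, it may delete the two facts together with $\recv(x)$.
\item[\normalfont\textsc{Snapshot}.] An idle actor records a copy of its knowledge
  set. The configuration is unchanged.
\end{description}

\subsection{Interaction with the Environment}

\begin{description}
\item[\normalfont\textsc{In}.] A message $\AppMsg(x,R)$ addressed to a
  receptionist $A$ enters the system. The set $R$ consists of new refobs owned by
  $A$, whose targets are receptionists or (possibly new) external actors. As the
  sender is external, $x$ is a null token or belongs to an external actor.
\item[\normalfont\textsc{Out}.] A message $\AppMsg(x,R)$ addressed to an external
  actor leaves the system. The internal targets of the refobs in $R$ become
  receptionists, permanently.
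\item[\normalfont\textsc{InfoOut}, \textsc{ReleaseOut}.] A control message
  addressed to an external actor is discarded.
\end{description}

\subsection{Basic Properties}

A refob to an internal actor $B$ arises in one of three ways. It is
\emph{original} if it is created together with $B$, in which case $B$ starts with
its $\Created$ fact. It is a \emph{child} of an earlier refob to $B$ if it is
created by \textsc{Send}: in that rule, $z_i$ is a child of $y_i$. It is
\emph{imported} if it is created by \textsc{In}. To \emph{use} $x$ is to send a
message along $x$ or to create a child of $x$.

A refob is \emph{released} from its \textsc{Release} event onward, even if
compaction later erases all record of it. From its creation until that event it is
\emph{unreleased}. An unreleased refob between internal actors is \emph{pending}
while the message carrying it is undelivered, \emph{active} while its owner holds
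its $\Active$ fact, and \emph{inactive} while its $\ReleaseMsg$ message is
undelivered. These cases are exhaustive. A refob with an external owner is never
released, since no rule lets a $\ReleaseMsg$ message enter the system.

Our first lemma only collects what the rules say about each kind of entry.

\begin{lem}\label{lem:basic}
Let $A$ and $B$ be internal actors and let $\Refob x A B$ be a refob.
\begin{enumerate}
\item[(a)] Only $A$ uses $x$, and only while it is busy and $x$ is active.
  Sending the $\ReleaseMsg$ message is the last use of $x$.
\item[(b)] While $x$ is active, $\sent(x)$ is the number of messages sent along
  $x$ so far. Until $x$ is released, $\recv(x)$ is the number received along $x$
  so far.
\item[(c)] For a child $z$ of $x$, the actor $A$ holds $\CreatedUsing(x,z)$
  exactly from the creation of $z$ until it sends $\InfoMsg(x,z)$, and $B$ obtains
  $\Created(z)$ exactly when it receives that message.
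\item[(d)] For any refob $z$ to $B$, the facts $\Created(z)$ and $\Released(z)$
  are each added at most once, and are deleted only together.
\item[(e)] If $B$ is a receptionist at $t$, then a refob to $B$ with an external
  owner was created before $t$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) \textsc{Send} and \textsc{SendRelease} require $\Active(x)$.
\textsc{SendInfo} requires a fact $\CreatedUsing(x,\cdot)$, which is added while
$x$ is active and prevents its deactivation. Once deleted, $\Active(x)$ is not
added again.
(b) Each $\AppMsg$ or $\InfoMsg$ message is counted at both ends. In the stated
periods the actor concerned has neither handled the $\ReleaseMsg$ message nor
deleted its counter.
(c) Only \textsc{SendInfo} deletes the first fact, and only \textsc{Info} adds the
second.
(d) A refob has at most one $\ReleaseMsg$ message. A child is announced by at most
one $\InfoMsg$ message, and other refobs by none. Only \textsc{Compaction} deletes
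these facts.
(e) The refobs in a message removed by \textsc{Out} are owned by its external
recipient.
\end{proof}

\begin{lem}\label{lem:release}
If $\Refob x A B$ is released by time $r$, then $A$ is internal, and by time $r$
the actor $B$ has received every message ever sent along $x$. These include
$\InfoMsg(x,z)$ for every child $z$ of $x$.
\end{lem}
\begin{proof}
An internal owner sent $\ReleaseMsg(x,n)$ as its last use of $x$, after exactly
$n$ other messages. It then held no fact $\CreatedUsing(x,\cdot)$, so those
messages announce every child. The \textsc{Release} rule makes $B$ wait for all
$n$ of them.
\end{proof}

\subsection{Garbage}\label{sec:garbage}

An internal actor is \emph{blocked} if it is idle, is not a receptionist, and has
no undelivered messages. A set $S$ of actors is \emph{closed} if it contains the
owner of every unreleased refob to a member of $S$.

There are two descriptions of garbage in~\cite{PA22}. An actor is
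\emph{terminated} at $t$ if it is idle and has no undelivered message in any
configuration derivable from $\kappa_t$, including $\kappa_t$ itself. We call it
\emph{structurally terminated} if it belongs to a closed set of blocked actors,
that is, if every actor that can reach it through unreleased refobs is blocked.
The two are treated as interchangeable in~\cite{PA22}. They differ slightly while
control messages are in transit (Section~\ref{sec:fair}), so we prove safety and
liveness for both.

\subsection{Finalized Sets}

A \emph{set of snapshots} $Q$ consists of one snapshot from each actor in a finite
set $\dom(Q)$, all taken in the same execution. We write $Q(A)$ for the snapshot
of $A$ and $t_A$ for its time. The notation $\phi\in Q(A)$ includes the assertion
that $A\in\dom(Q)$.

\begin{defi}
For refobs $\Refob x A B$ with $B\in\dom(Q)$ we define two predicates, the first
inductively.
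\begin{itemize}
\item $Q\vdash\Chain(x)$ if $\Released(x)\notin Q(B)$ and either
  $\Created(x)\in Q(B)$, or $\CreatedUsing(y,x)\in Q(C)$ for some $\Refob y C B$
  with $Q\vdash\Chain(y)$.
\item $Q\vdash\Relevant(x)$ if $\Active(x)\in Q(A)$ and the value of $\sent(x)$ in
  $Q(A)$ equals the value of $\recv(x)$ in $Q(B)$. In particular, $A\in\dom(Q)$.
\end{itemize}
The set $Q$ is \emph{finalized} if $Q\vdash\Chain(x)$ always implies
$Q\vdash\Relevant(x)$.
\end{defi}

\section{Inheritance Lemma}\label{sec:inherit}

The test inspects only the refobs to which it finds a chain, so we must explain
why the others are harmless. Suppose that $x$ is an original refob to $B$, that
$y$ is a child of $x$, and that $z$ is a child of $y$. At first the records lead
from $B$ through $x$ and $y$ to $z$. If $y$ is then released and compacted, no
actor need remember it, and that route is gone. But $y$ is still the parent of
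$z$, and its release guarantees that $B$ has been told about $z$. A released
parent thus accounts for its children just as well as an inspected one. This
suggests the following definition.

\begin{defi}
Let $Q$ be a set of snapshots and $B\in\dom(Q)$. A refob $z$ to $B$ is
\emph{covered} if it is released by $t_B$ or $Q\vdash\Chain(z)$.
\end{defi}

Each of the following conditions implies that $z$ is covered:
\begin{enumerate}
\item[(C1)] $B$ obtains $\Created(z)$ by $t_B$;
\item[(C2)] $\CreatedUsing(x,z)\in Q(A)$ for some $\Refob x A B$ with
  $Q\vdash\Chain(x)$.
\end{enumerate}
Indeed, if $z$ is not released by $t_B$, then $\Released(z)\notin Q(B)$, and
$\Created(z)$ has not been deleted by $t_B$ (Lemma~\ref{lem:basic}(d)). Either
condition then gives $Q\vdash\Chain(z)$.

\begin{lem}[Inheritance Lemma]\label{lem:inherit}
Let $Q$ be finalized, let $B\in\dom(Q)$, and let $t\ge t_B$. Assume that each
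$C\in\dom(Q)$ is idle at all times $s$ with $t_C\le s<t$. If $\Refob x A B$ is
covered, then:
\begin{enumerate}
\item[(i)] $A$ is internal;
\item[(ii)] every message sent along $x$ by $t$ is received by $t_B$;
\item[(iii)] every child of $x$ created by $t$ is covered.
\end{enumerate}
\end{lem}

\noindent\emph{Remark:} Some snapshots of $Q$ may be taken after $t$. For their
actors the assumption is vacuous.

\begin{proof}
If $x$ is released by $t_B$, all three claims follow from Lemma~\ref{lem:release}
and (C1).

Otherwise $Q\vdash\Chain(x)$, and hence $Q\vdash\Relevant(x)$. In particular
$A\in\dom(Q)$, which gives (i). Since $A$ must be busy to use $x$, the assumption
shows that
\begin{equation}\label{eq:early}
\text{every use of $x$ that happens by $t$ happens by $t_A$.}\tag{$*$}
\end{equation}
Let $M$ be the set of messages sent along $x$ by $t_A$, and $N$ the set of
messages received along $x$ by $t_B$. Since $t_B\le t$, \eqref{eq:early} gives
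$N\subseteq M$. The refob $x$ is active at $t_A$ and not released by $t_B$, so by
Lemma~\ref{lem:basic}(b) the two counters compared by $\Relevant(x)$ are $|M|$ and
$|N|$. They are equal, and therefore $M=N$. Together with \eqref{eq:early}, this
is (ii).

A child $z$ of $x$ created by $t$ is created by $t_A$, again by \eqref{eq:early}.
By Lemma~\ref{lem:basic}(c), either $\CreatedUsing(x,z)\in Q(A)$ and (C2) applies,
or $\InfoMsg(x,z)\in M=N$ and (C1) applies. This is (iii).
\end{proof}

\section{Termination Detection}\label{sec:detect}

We now deduce safety from the Inheritance Lemma. We then prove liveness, which is
independent of it, and combine the two to compare the published versions of the
test.

\subsection{Safety}

\begin{thm}\label{thm:main}
Let $Q$ be a finalized set of snapshots. For every $B\in\dom(Q)$ and every time
$t\ge t_B$:
\begin{enumerate}
\item[(1)] if $\Refob x A B$ is unreleased at $t$, then $Q\vdash\Chain(x)$;
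\item[(2)] $B$ is blocked at $t$.
\end{enumerate}
\end{thm}
\begin{proof}
We use strong induction on $t$, for all $B$ at once. Statement (2) at earlier
times supplies the assumption of the Inheritance Lemma, so (i)--(iii) are
available.

Every refob to $B$ created by $t$ is covered, as we see by taking these refobs in
order of creation. An original refob is covered by (C1). A child is covered by
(iii), since its parent came earlier. An imported refob cannot occur: $B$ would
already be a receptionist, so by Lemma~\ref{lem:basic}(e) an earlier, and hence
covered, refob to $B$ would have an external owner, contrary to (i).

A refob that is unreleased at $t$ was not released by $t_B$, so (1) follows. By
(i) and Lemma~\ref{lem:basic}(e), $B$ is not a receptionist at $t$. Hence every
message sent to $B$ by $t$ was sent along one of these covered refobs, and by (ii)
it was received by $t_B$. So $B$ has no undelivered message at $t$. It has also
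received nothing since its snapshot, when it was idle, and is therefore still
idle. This is (2).
\end{proof}

\begin{cor}[Safety]\label{cor:safety}
If $Q$ is finalized and its snapshots are taken by $t_f$, then $\dom(Q)$ is a
closed set of blocked actors at $t_f$, and each of its members is terminated at
$t_f$.
\end{cor}
\begin{proof}
The members are blocked by (2). The set is closed by (1), since
$Q\vdash\Chain(\Refob x A B)$ implies $A\in\dom(Q)$. Finally, (2) applies to every
continuation of the execution from $\kappa_{t_f}$, so no member can ever have an
undelivered message.
\end{proof}

\subsection{Liveness}

The conference paper~\cite{PA20} used a more demanding test, and it costs nothing
to prove liveness for that one.

\begin{defi}
For $\Refob x A B$ with $B\in\dom(Q)$, write $Q\vdash\Unreleased(x)$ if
$\Released(x)\notin Q(B)$ and either $\Created(x)\in Q(B)$ or some snapshot in $Q$
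contains a fact $\CreatedUsing(y,x)$. The set $Q$ is \emph{strongly finalized} if
$Q\vdash\Unreleased(x)$ always implies $Q\vdash\Relevant(x)$.
\end{defi}

Since $\Chain(x)$ implies $\Unreleased(x)$, a strongly finalized set is finalized.
We first check that garbage stays garbage, and then that up-to-date snapshots of
garbage pass the test.

\begin{lem}\label{lem:stable}
A closed set $S$ of blocked actors remains a closed set of blocked actors at all
later times. In particular, a structurally terminated actor is terminated.
\end{lem}
\begin{proof}
Consider the next event. A member of $S$ can perform only \textsc{Compaction} or
\textsc{Snapshot}. Every active refob to a member has its owner in $S$, so none is
used. No member is a receptionist, so \textsc{In} produces no message or refob to
a member. Refobs with external owners are never released, so by closure there is
none to a member, and by Lemma~\ref{lem:basic}(e) no member becomes a
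receptionist.
\end{proof}

\begin{lem}\label{lem:complete}
Let $Q$ be a set of snapshots taken by $t$, such that $\dom(Q)$ is a closed set of
blocked actors at $t$. If no member performs an \textsc{Idle}, \textsc{Info} or
\textsc{Release} event after its snapshot and by $t$, then $Q$ is strongly
finalized.
\end{lem}
\begin{proof}
A member is idle at $t$ and has performed no \textsc{Idle} event since its
snapshot, so it has not been busy in between. Its snapshot can therefore differ
from its knowledge set at $t$ only through \textsc{Compaction}, that is, only in
the $\Created$, $\Released$ and $\recv$ entries of released refobs.

Let $Q\vdash\Unreleased(\Refob x A B)$, and suppose that $x$ is released by $t$.
Then it is released by $t_B$. Since $\Released(x)\notin Q(B)$,
Lemma~\ref{lem:basic}(d) shows that $B$ obtained and deleted $\Created(x)$ by
$t_B$, and that $\Created(x)\notin Q(B)$. So some snapshot contains a fact
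$\CreatedUsing(y,x)$. This fact is still held at $t$, so by
Lemma~\ref{lem:basic}(c) $B$ has not yet obtained $\Created(x)$, a contradiction.

Thus $x$ is unreleased at $t$, and $A\in\dom(Q)$ by closure. Neither $A$ nor $B$
has an undelivered message at $t$. Hence $x$ is neither pending nor inactive, so
it is active, and its two counters agree by Lemma~\ref{lem:basic}(b). The
snapshots contain the same entries, so $Q\vdash\Relevant(x)$.
\end{proof}

\begin{thm}[Liveness]\label{thm:liveness}
Suppose that every \textsc{Idle}, \textsc{Info} or \textsc{Release} event is
eventually followed by a snapshot of the same actor. Then every structurally
terminated actor eventually belongs to a finalized set of snapshots.
\end{thm}
\begin{proof}
Let the actor lie in a closed set $S$ of blocked actors at time $t$. Each member
of $S$ has performed an event of the three kinds, because it was born busy, and by
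Lemma~\ref{lem:stable} it performs none after $t$. Choose for each member a
snapshot following its last such event. As $S$ is finite, these are all taken by
some time $t'\ge t$. By Lemma~\ref{lem:stable}, Lemma~\ref{lem:complete} applies
at $t'$.
\end{proof}

\subsection{Strongly finalized sets}

The equivalence of the two tests has a separate proof in~\cite{PA22}, which uses
the Chain Lemma once more. Here it is immediate.

\begin{cor}\label{cor:equiv}
A set of snapshots is finalized if and only if it is strongly finalized.
\end{cor}
\begin{proof}
If $Q$ is finalized, each member is blocked from its snapshot onward by
Theorem~\ref{thm:main}, and so performs no further \textsc{Idle}, \textsc{Info} or
\textsc{Release} event. Apply Corollary~\ref{cor:safety} and
Lemma~\ref{lem:complete}. The converse was noted above.
\end{proof}

The logic of~\cite{PA22} allows $\Created(x)$ to be inferred from
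$\CreatedUsing(y,x)$. Letting a chain begin with such an inferred fact gives a
predicate between our $\Chain$ and $\Unreleased$. By Corollary~\ref{cor:equiv} it
defines the same finalized sets, so our results hold under that reading too.

\subsection{Undelivered control messages}\label{sec:fair}

It remains to relate the two descriptions of garbage in Section~\ref{sec:garbage}.
Suppose that the initial actor spawns $A$ and at once sends a $\ReleaseMsg$
message for its refob $x$ to $A$. Then $A$ spawns $B$, and all three actors become
idle. No actor can become busy again, so $B$ is terminated. However, $B$ is not
structurally terminated until $A$ consumes the message. If that never happens, no
finalized set contains $B$: it would have to contain $A$, which gives a chain to
$x$, but no snapshot contains $\Active(x)$.

Liveness for all terminated actors therefore needs the usual fairness assumption
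of the actor model. Say that \emph{delivery is fair} if no message stays
undelivered forever while the rule that consumes it stays enabled. Under this
assumption, the next lemma extends Theorem~\ref{thm:liveness} to every terminated
actor.

\begin{lem}
If delivery is fair, then every terminated actor eventually becomes structurally
terminated.
\end{lem}
\begin{proof}
Let $B$ be terminated at $t$. Let $D$ be the set of internal actors of $\kappa_t$
that are idle in every configuration derivable from $\kappa_t$, so that $B\in D$.
In each such configuration:
\begin{enumerate}
\item[(a)] no member of $D$ is a receptionist or has an undelivered $\AppMsg$
  message, since it could then become busy;
\item[(b)] no busy actor has an active refob to a member, since \textsc{Send}
  could then violate (a);
\item[(c)] no refob to a member has an external owner or is pending, since
  delivery of the message that carries it violates (a) or (b), respectively.
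\end{enumerate}
By (a) and (b), no message is sent to a member and no refob to a member is created
after $t$. By fairness, the finitely many $\InfoMsg$ messages to members are
delivered. The remaining $\ReleaseMsg$ messages to members are then enabled, by
Lemma~\ref{lem:basic}(b), and are delivered too. So at some time $t'\ge t$ all
members of $D$ are blocked.

Let $\Refob x A C$ be unreleased at $t'$, with $C\in D$. It is not inactive, so by
(c) it is active at $t'$, and was already active at $t$. If $A$ were busy in some
continuation from $\kappa_t$, then $x$ would still be active at the first such
moment, contrary to (b). Hence $A\in D$, and $D$ is closed at $t'$.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have proved that DRL is safe (Corollary~\ref{cor:safety}) and live
(Theorem~\ref{thm:liveness}) in its full model, with reordered messages, deferred
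control messages, compaction and external actors. The three ingredients listed in
the introduction were replaced as follows:
\begin{enumerate}
\item \emph{Ancestry replaces the global invariant.} A refob keeps its parent
  forever, so nothing has to be repaired when records move or disappear.
\item \emph{One inheritance step replaces the second pass over the rules.} Chains
  are built directly in the snapshots, and the main induction distinguishes only
  the three ways in which a refob can arise.
\item \emph{One inclusion replaces the comparison of snapshot times.} The relation
  $N\subseteq M$ holds whichever snapshot comes first, and equal counts turn it
  into an equality.
\end{enumerate}

The algorithms of~\cite{PA22} for finding maximal finalized subsets and for
cooperation between aggregators build on the main theorem, and we have not
revisited them. A natural next step is to mechanize the present proof. We also
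leave open whether an argument by ancestry can handle collectors that recover from
crashes and lost messages~\cite{Plyukhin24,PAM25}, where the notice of a child may
be destroyed before anyone has seen it.

\end{document}
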